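\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\sign}{\mathop{\mathrm{sign}}\nolimits}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title{Separation of the boundary layer created by a vortex near a smooth wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the unforced Navier--Stokes equations with no-slip condition on a
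smooth wall, at high Reynolds number $\Rey$. We prove that the wall has an
effect of order one on the bulk of the flow within a vanishing fraction of the
diffusive time, which is $\Rey$ in units of the turnover time. For point
vortices in a half-plane, the description of the flow by Lamb--Oseen vortices
and a thin boundary layer breaks down before time $C\,\Rey\log\log\Rey/\log\Rey$.
For vortices and dipoles with bounded vorticity, either secondary vorticity of
order one is ejected from the wall, or the primary vortex leaves the region near
the wall or is dispersed. In a bounded domain of dimension two or three, a
solution spends a total time at most $C\,\Rey/\log\Rey$ near any smooth steady
Euler flow whose pressure varies along the wall. In particular, in a simply
connected planar domain, the flow with uniform vorticity separates if and only
if the domain is not a disc. The proofs rest on one observation: a flux of
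vorticity of order one through the wall requires an enstrophy of order at least
$\log\Rey$.
\end{abstract}

\section{Introduction and main results}\label{sec1}

A vortex that travels along a rigid wall creates a boundary layer, and at high
Reynolds number this layer does not stay on the wall. It separates and rolls up
into secondary vortices, which drive the primary one away from its inviscid
trajectory \cite{DSW}. The rebound of a dipole \cite{Or,CB} is the best known
example.

To study such phenomena, Dalibard and Gallay \cite{DG} constructed the solution
of the Navier--Stokes equations in the half-plane that originates from a point
vortex of any circulation, removing a smallness condition of Abe \cite{Abe}.
Well-posedness is now known for all finite measures \cite{TWW}. Moreover Wang,
Yue and Zhang \cite{WYZ} proved that, on a short time interval independent of
the viscosity, the solution consists of a Lamb--Oseen vortex and a Prandtl
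layer. Like the inviscid limit theorems \cite{SC,Mae}, that result describes the
regime in which the layer is still attached.

Separation itself is much less understood. There are precise results on
singularities of the Prandtl equation \cite{EE,KVW,DM}, but they have not been
transferred to the Navier--Stokes equations. The instabilities of \cite{GN} take
place in a thin sublayer, and are invisible in energy norm. The estimates of
\cite{VY} bound the distance between viscous and inviscid flows from above only.
On the torus, He, Huang and Yang \cite{HHY} recently constructed a linearly
unstable Euler flow from which the viscous solution departs quickly. As far as
we know, it has not been proved, for any fixed initial data, that a smooth
no-slip wall modifies the bulk of the flow at leading order before diffusion
does.

The goal of this paper is to prove that it does, under very general assumptions.
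The time we obtain is much longer than the one observed in experiments, but it
is negligible compared to the diffusive time. The mechanism requires no
instability of the outer flow, and no information on the structure of the
boundary layer. What it requires is a pressure gradient along the wall, in
agreement with Prandtl's explanation of separation.

\subsection{Formulation of the problem}\label{ss:form}

Let $\Omega$ be the half-plane $\R^2_+ = \R\times(0,+\infty)$, or a smooth
bounded domain in $\R^d$ with $d \in \{2,3\}$. We study the system
\begin{equation}\label{NS}
  \partial_t u + u\cdot\nabla u + \nabla p \,=\, \nu\Delta u\,, \qquad
  \div u \,=\, 0\,, \qquad u\big|_{\partial\Omega} \,=\, 0\,.
\end{equation}
All variables are dimensionless, so that $\nu = 1/\Rey$, the turnover time is of
order one, and the diffusive time is $1/\nu$. We write $\|\cdot\|$ for the norm
of $L^2(\Omega)$, and $L^2_\sigma(\Omega)$ for the closure in that norm of the
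smooth, compactly supported, divergence-free vector fields. If $d = 2$ we denote
$x^\perp = (-x_2,x_1)$, $x^* = (x_1,-x_2)$, $\nabla^\perp = (-\partial_2,\partial_1)$,
and $\omega = \curl u = \partial_1u_2 - \partial_2u_1$.

A {\em finite energy solution} is a weak solution $u \in C_w([0,\infty),
L^2_\sigma) \cap L^2_{\rm loc}([0,\infty),H^1_0)$ of \eqref{NS} such that
\begin{equation}\label{energy}
  \|u(t)\|^2 + 2\nu\int_{t_0}^t \|\nabla u(s)\|^2\dd s \,\le\, \|u(t_0)\|^2\,,
  \qquad \forall\, t \ge t_0\,,
\end{equation}
for $t_0 = 0$ and for almost all $t_0 > 0$. If $d = 2$, such a solution is
unique, is smooth for $t > 0$, and satisfies \eqref{energy} with equality for
all $t_0$. We say that $u$ has {\em finite energy for positive times} if
$u(t_0+\cdot)$ is a finite energy solution for every $t_0 > 0$. This is the case
for the solution originating from a point vortex \cite{DG}; for several vortices
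see \cite[Theorem~1.5]{TWW}.

Fix nonzero circulations $\gamma_1,\dots,\gamma_N$. Given positions
$Z = (Z_1,\dots,Z_N) \in (\R^2_+)^N$ and $\sigma > 0$, the velocity field of $N$
Lamb--Oseen vortices and of their mirror images is
\begin{equation}\label{Vdef}
  V_{Z,\sigma}(x) \,=\, \sum_{j=1}^N \gamma_j\Bigl(v_\sigma(x-Z_j) -
  v_\sigma(x-Z_j^*)\Bigr)\,, \qquad v_\sigma(x) \,=\, \frac{x^\perp}{2\pi|x|^2}
  \Bigl(1 - e^{-|x|^2/(4\sigma)}\Bigr)\,.
\end{equation}
We also set $v_0(x) = x^\perp/(2\pi|x|^2)$. For $K \ge 1$ and $\delta > 0$, let
\begin{align*}
  \cZ_K \,&=\, \bigl\{Z\,;\, K^{-1} \le Z_{j,2} \le K \text{ for all } j\,,~
  |Z_i - Z_j| \ge K^{-1} \text{ for all } i \neq j\bigr\}\,, \\
  \Omega_\delta(Z) \,&=\, \bigl\{x \in \R^2_+\,;\, x_2 \ge \delta\,,~
  |x - Z_j| \ge \delta \text{ for all } j\bigr\}\,.
\end{align*}

\begin{df}\label{def:att}
A solution of \eqref{NS} in $\R^2_+$ is $(K,\delta)$-attached at time $t > 0$ if
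there exists $Z \in \cZ_K$ such that at least one of the following holds:
\begin{align}
  &\|u(t) - V_{Z,\nu t}\| \,\le\, \delta\,; \label{A1}\\
  &\|u(t) - V_{Z,\nu t}\| \,\le\, K \quad\text{and}\quad
  \int_{\Omega_\delta(Z)}|\omega(x,t)|\dd x \,\le\, \delta\,. \label{A2}
\end{align}
\end{df}

This is a weak form of the picture obtained for short times in \cite{DG,WYZ}.
The positions $Z_j$ are not required to obey any equation of motion. In case
\eqref{A2}, the layer $\{x_2 < \delta\}$ may be turbulent and carry an energy of
order one.

\subsection{Statement of the main results}\label{ss:results}

Our first result shows that this picture cannot persist.

\begin{thm}\label{thm:point} {\rm (Point vortices)}\\
Given $\gamma_1,\dots,\gamma_N$ and $K \ge 1$, there exist $\delta > 0$ and
$C > 0$ with the following property. Let $0 < \nu < \delta$, and let $u$ be a
solution of \eqref{NS} in $\R^2_+$ with finite energy for positive times. Then,
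for all $t \in (0,\delta/\nu)$ outside a set of measure at most
\begin{equation}\label{Tstar}
  T_* \,=\, \frac{C}{\nu}\,\frac{\log\log(1/\nu)}{\log(1/\nu)}\,,
\end{equation}
the interval $[t,t+1]$ contains a time at which $u$ is not $(K,\delta)$-attached.
\end{thm}

\begin{rem}\label{rem:point}
Apply this to the solution of \cite{DG}, with $K$ large and $\nu$ small. At some
time $t \le T_* + 2$, the velocity is at distance at least $\delta$, in energy
norm, from the field of every Lamb--Oseen vortex whose height lies between $1/K$
and $K$. Unless that distance exceeds $K$, an amount $\delta$ of vorticity is
found away from both the vortex and the wall. Here $\delta$ is independent of
$\nu$, whereas the diffusion length $\sqrt{\nu T_*}$ tends to zero with $\nu$.
\end{rem}

When the initial vorticity is bounded, the origin of the additional vorticity
can be identified. Given $m > 0$, we consider one of the two families of
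intervals
\begin{equation}\label{Idef}
  I(x) \,=\, [0,m] \quad\text{(vortex)}\,, \qquad\text{or}\qquad
  I(x) \,=\, \sign(x_1)\,[0,m] \quad\text{(dipole)}\,,
\end{equation}
and we define the {\em secondary vorticity} $\omega^\sharp(x,t) =
\dist\bigl(\omega(x,t),I(x)\bigr)$. To explain the name, assume that
$\omega(x,0) \in I(x)$ and, in the dipole case, that $\omega(x,0)$ is odd in
$x_1$. Let $\omega_1$ solve $\partial_t\omega_1 + u\cdot\nabla\omega_1 =
\nu\Delta\omega_1$ with the same initial data, and with $\omega_1 = 0$ on the
wall. The maximum principle gives $\omega_1(x,t) \in I(x)$. Hence
$\omega^\sharp \le |\omega - \omega_1|$, and $\omega - \omega_1$ is the
vorticity created at the wall.

\begin{thm}\label{thm:eject} {\rm (Ejection or rebound)}\\
Given $m, M > 0$ and $\varphi \in C_c^\infty(\R^2_+)$, there exist $\delta > 0$
and $C > 0$ with the following property. Let $0 < \nu < \delta$, and let $u$ be
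a finite energy solution in $\R^2_+$ with $\|u(0)\| \le M$. Then, for all
$t \ge 0$ outside a set of measure at most $C/(\nu\log(1/\nu))$, at least one of
the following holds:
\begin{align}
  &\int_t^{t+1/\delta}\!\!\int_{\{x_2 > \delta\}} \omega^\sharp(x,s)\dd x\dd s
  \,\ge\, \delta\,; \label{Ej}\\
  &\sup_{a \in \R}\,\Bigl|\int_{\R^2_+}\omega(x,t)\,\varphi(x_1-a,x_2)\dd x\Bigr|
  \,\le\, 1\,. \label{Reb}
\end{align}
\end{thm}

Since the amplitude and the support of $\varphi$ are arbitrary, \eqref{Reb}
means that the vortex has left a prescribed horizontal strip, or has been
dispersed.

\begin{rem}\label{rem:Euler}
Neither alternative occurs for an inviscid vortex. Consider a nonzero solution
of the Euler equations with compactly supported vorticity $0 \le \omega \le m$,
so that $\omega^\sharp = 0$. The energy, the circulation and the impulse
$P = \int x_2\,\omega\dd x$ are conserved, and the stream function $\psi$
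satisfies $\|u\|^2 = \int|\psi|\,\omega\dd x \le P\|u\|_{L^\infty}$. The
Biot--Savart law gives
\[
  |u(x)| \,\le\, C\Bigl(m\int_{B(x,R)}\omega\dd y\Bigr)^{1/2} +
  \frac{C}{R}\,\|\omega\|_{L^1}\,, \qquad R > 0\,.
\]
So, at each time, some disc of fixed radius contains a fixed amount of
circulation, and the height of that disc is bounded in terms of $P$. For a
suitable $\varphi \ge 0$, \eqref{Reb} therefore fails at all times.
\end{rem}

In a closed container the flow cannot escape from the wall, and the conclusion
involves no alternative.

\begin{thm}\label{thm:bdd} {\rm (Bounded domains)}\\
Let $\Omega \subset \R^d$ be a smooth bounded domain and let $v \in
C^\infty(\overline\Omega) \cap L^2_\sigma(\Omega)$. Assume one of the following:\\[1mm]
i) $d \in \{2,3\}$, and the Euler equations with initial data $v$ have a smooth
solution $(\bar u,\bar p)$ on some interval $[0,T]$, such that the tangential
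gradient of $\bar p$ does not vanish identically on $\partial\Omega\times[0,T]$;\\[1mm]
ii) $d = 2$, and $|v|$ is not constant on some connected component of
$\partial\Omega$.\\[1mm]
Then there exist $\delta > 0$ and $C > 0$ such that, if $0 < \nu < \delta$, every
finite energy solution satisfies
\begin{equation}\label{resid}
  \Bigl|\bigl\{t \ge 0\,;\, \|u(t) - v\| \le \delta\bigr\}\Bigr| \,\le\,
  \frac{C}{\nu\log(1/\nu)}\,.
\end{equation}
\end{thm}

\begin{rem}\label{rem:slip}
If $v$ is a steady Euler flow and $u(0) = v$, the inviscid limit thus fails on
time intervals of length $o(1/\nu)$, however stable $v$ may be. The no-slip
condition is responsible for this. For instance, let $v = \nabla^\perp\psi_1$,
where $\psi_1$ is the first Dirichlet eigenfunction of a simply connected planar
domain that is not a disc, with eigenvalue $\lambda_1$. Then ii) holds by
\cite[Theorem~2]{Se}. With the free-slip condition $u\cdot n = \omega = 0$, the
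solution is $e^{-\nu\lambda_1t}v$, and the set in \eqref{resid} has measure at
least $c/\nu$.
\end{rem}

The simplest example is a container in rigid rotation that is suddenly stopped.
The initial vorticity is then uniform, so that any later deviation from that
constant value comes from the wall.

\begin{cor}\label{cor:spin} {\rm (Separation in every container but the disc)}\\
Let $\Omega \subset \R^2$ be smooth, bounded and simply connected, and let $u$
be the finite energy solution with $\curl u(0) = 1$. The following assertions
are equivalent:\\[1mm]
a) $\Omega$ is not a disc;\\[1mm]
b) there exist a nonnegative $\theta \in C_c^\infty(\Omega)$ and a constant
$C > 0$ such that, for all small $\nu$,
\begin{equation}\label{spin}
  \int_\Omega \bigl(\omega(x,t) - 1\bigr)\,\theta(x)\dd x \,\le\, -1
\end{equation}
for all $t \ge 0$ outside a set of measure at most $C/(\nu\log(1/\nu))$.
\end{cor}

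In other words, counter-rotating vorticity with a circulation of order one has
been carried to a distance of order one from the wall, at a time when the
diffusion length is only $\cO(|\log\nu|^{-1/2})$.

\subsection{Sketch of the proofs}\label{ss:sketch}

As Lighthill observed \cite{Li}, the flux of vorticity through a no-slip wall
equals the tangential pressure gradient. We show that a flux of order one costs
an enstrophy of order at least $\log(1/\nu)$. More precisely, if the mean
enstrophy on a time interval is $o(\log(1/\nu))$, then the velocity field,
{\em extended by zero outside $\Omega$}, is an approximate solution of the Euler
equations in the whole space. The proof uses Hardy's inequality and the
logarithmic cut-off that Hopf introduced for the steady problem \cite{Ho}. The
result is a quantitative and time-dependent relative of a lemma of Amick
\cite{Am} and Kapitanskii--Pileckas \cite{KP}, which asserts that a steady Euler
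flow in $H^1_0$ has constant pressure on each boundary component.

By \eqref{energy}, the enstrophy can be of order $\log(1/\nu)$ only during a
total time $\cO(1/(\nu\log(1/\nu)))$. The rest of the time, the pressure is
nearly constant along the wall. If the boundary layer is thin, the slip velocity
$U$ of the outer flow then obeys Bernoulli's law without pressure, which is the
Burgers equation
\begin{equation}\label{Burgers}
  \partial_t U + U\partial_1 U \,=\, 0\,.
\end{equation}
This is impossible. A nonconstant solution of \eqref{Burgers} that is periodic,
or decays at infinity, develops a shock, whereas a planar flow with bounded
vorticity stays continuous. For point vortices $U$ is a rational function of
$x_1$, and \eqref{Burgers} cannot hold on any time interval.

Two difficulties arise in the half-plane. First, the layer may contain an energy
of order one, of which we have no description. We use test functions that do not
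see the corresponding stress. Second, the energy of a point vortex is unbounded
as $\nu \to 0$. We follow the vortices with test functions that are affine near
the cores, and we start the energy balance only at time $1/(\nu\log(1/\nu))$.
This is the origin of the factor $\log\log(1/\nu)$ in \eqref{Tstar}.

\subsection{Perspectives}\label{ss:persp}

Simulations indicate that separation takes place after a few turnover times
\cite{Or,CB}. Our bounds are far from that, and they do not decide whether the
inviscid limit holds on bounded time intervals. Nor do we determine which
alternative occurs in Theorem~\ref{thm:eject}. The constants $\delta$ are
obtained by compactness and are not explicit.

A new idea seems necessary to gain a power of $\nu$ instead of a logarithm.
Heuristically, Stratford's turbulent layer with zero wall friction \cite{St}, in
which the velocity is of size $x_2^{1/2}$, balances a pressure gradient of order
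one with a logarithmic enstrophy. One would have to rule out such layers.

\subsection{Outline of the paper}

The estimate on the vorticity flux is proved in Section~\ref{sec2}, and the
Burgers equation is derived in Section~\ref{sec3}. Section~\ref{sec4} contains
the proofs of Theorems~\ref{thm:point} and \ref{thm:eject}, and
Section~\ref{sec5} those of Theorem~\ref{thm:bdd} and Corollary~\ref{cor:spin}.
The appendices give short proofs of two known lemmas.

\section{The flux of vorticity through the wall}\label{sec2}

If $A$ is a scalar function and $d = 2$, we write $\curl A = \nabla^\perp A$. If
$d = 3$, $A$ is a vector field and $\curl A$ has its usual meaning. Given
$A \in C_c^\infty(\R^d\times(0,T))$, we set
\begin{equation}\label{Fdef}
  F[u,A] \,=\, \int_0^T\!\!\int_\Omega \Bigl(u\cdot\partial_t\Phi +
  (u\otimes u):\nabla\Phi\Bigr)\dd x\dd t\,, \qquad \Phi \,=\, \curl A\,.
\end{equation}
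No boundary condition is imposed on $A$ or on $\Phi$.

\begin{prop}\label{prop:flux}
There exists $\nu_0 = \nu_0(\Omega) > 0$ such that, for all $\nu < \nu_0$, all
$A \in C_c^\infty(\R^d\times(0,T))$ and all finite energy solutions $u$,
\begin{equation}\label{flux}
  \bigl|F[u,A]\bigr| \,\le\, \frac{C}{\log(1/\nu)}\int_0^T \bigl(1 +
  \|\nabla u(t)\|^2\bigr)\dd t\,,
\end{equation}
where $C$ depends only on $\Omega$ and $A$.
\end{prop}

\begin{proof}
Let $\rho(x) = \dist(x,\partial\Omega)$ and $L = \frac18\log(1/\nu)$. We take
$\nu_0$ so small that $L \ge 1$ and $\rho$ is smooth in the layer
$\{\rho \le e^{-L}\}$. Fix a smooth function $\zeta : \R \to [0,1]$ that vanishes
on $(-\infty,1]$ and equals $1$ on $[2,+\infty)$, and define
\[
  \eta(x) \,=\, \zeta\Bigl(\frac{1}{L}\log\frac{1}{\rho(x)}\Bigr)\,, \qquad
  \Psi \,=\, \curl(\eta A)\,.
\]
Then $\eta = 1$ if $\rho \le e^{-2L}$, $\eta = 0$ if $\rho \ge e^{-L}$, and
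$|\nabla^k\eta| \le C/(L\rho^k)$ for $k = 1,2$. Since $L\rho \le 1$ on the
support of $\eta$, we have
\begin{equation}\label{Psibd}
  |\partial_t\Psi| \,\le\, \frac{C}{L\rho}\,, \qquad |\nabla\Psi| \,\le\,
  C\min\Bigl(\frac{1}{L\rho^2}\,,\,e^{4L}\Bigr)\,.
\end{equation}
Moreover the support of $\Psi(\cdot,t)$ has measure at most $Ce^{-L}$.

The field $\Phi - \Psi = \curl((1-\eta)A)$ is smooth, divergence-free and
compactly supported in $\Omega\times(0,T)$. Using it as a test function in
\eqref{NS}, we find
\[
  F[u,A] \,=\, \int_0^T\!\!\int_\Omega \Bigl(u\cdot\partial_t\Psi + (u\otimes u):
  \nabla\Psi + \nu\nabla u:\nabla(\Phi-\Psi)\Bigr)\dd x\dd t\,.
\]
By \eqref{Psibd} and Hardy's inequality $\|u/\rho\| \le C\|\nabla u\|$, the
integrals over $\Omega$ of the three terms are bounded respectively by
\[
  Ce^{-L/2}\,\|\nabla u\|\,, \qquad \frac{C}{L}\,\|\nabla u\|^2\,, \qquad
  C\nu e^{4L}\,\|\nabla u\|\,.
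\]
As $e^{-L/2} = \nu^{1/16}$ and $\nu e^{4L} = \nu^{1/2}$, estimate \eqref{flux}
follows.
\end{proof}

Note that \eqref{flux} does not involve the energy of $u$. We shall use it in
the following situation.

\begin{df}\label{def:quiet}
A sequence $(u_n)$ of finite energy solutions, with viscosities $\nu_n \to 0$,
is quiet on $[0,T]$ if $\int_0^T\|\nabla u_n\|^2\dd t = o\bigl(\log(1/\nu_n)\bigr)$.
\end{df}

For a quiet sequence, Proposition~\ref{prop:flux} gives
\begin{equation}\label{quiet}
  F[u_n,A] \,\xrightarrow[n\to\infty]{}\, 0\,, \qquad \forall\, A \in
  C_c^\infty(\R^d\times(0,T))\,.
\end{equation}
The times at which the enstrophy is large are counted by the next lemma.

\begin{lem}\label{lem:count}
Let $u$ be a finite energy solution and let $E,T,\Lambda > 0$. The set
\[
  B \,=\, \Bigl\{t \ge 0\,;\, \|u(t)\|^2 \le E\,,~ \int_t^{t+T}\|\nabla u(s)\|^2
  \dd s \ge \Lambda\Bigr\}
\]
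has measure at most $TE/(2\nu\Lambda)$.
\end{lem}

\begin{proof}
For almost all $t_0 \in B$, Fubini's theorem and \eqref{energy} give
\[
  \Lambda\,\bigl|B\cap[t_0,\infty)\bigr| \,\le\, T\int_{t_0}^\infty
  \|\nabla u(s)\|^2\dd s \,\le\, \frac{TE}{2\nu}\,.
\]
If $|B| > 0$, we let $t_0$ tend to the essential infimum of $B$.
\end{proof}

\section{The slip velocity on a flat wall}\label{sec3}

In this section $\Omega = \R^2_+$. If $\Phi = \nabla^\perp A$, a direct
calculation shows that
\begin{equation}\label{Qdef}
  (u\otimes u):\nabla\Phi \,=\, Q(u)\cdot\bigl(\partial_1\partial_2A\,,\,
  \partial_1^2A - \partial_2^2A\bigr)\,, \qquad Q(u) \,:=\, \bigl(u_2^2 - u_1^2\,,
  \,u_1u_2\bigr)\,.
\end{equation}
We need two known facts. The first is a special case of Delort's lemma
\cite{De}, and the second of a theorem of Dafermos \cite{Da}. They are proved in
Appendices~\ref{appA} and \ref{appB}.

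\begin{lem}\label{lem:Delort}
Let $O \subset \R^2$ be open, and let $w_n \in H^1_{\rm loc}(O)$ be
divergence-free with $w_n \weakto w$ in $L^2(O)$. Assume that $\curl w_n = f_n +
g_n$, where $f_n$ is bounded in $L^\infty(O)$ and $g_n \to 0$ in
$L^1_{\rm loc}(O)$. Then $Q(w_n) \to Q(w)$ in $\mathcal{D}'(O)$.
\end{lem}

\begin{lem}\label{lem:char}
Let $U \in C^0(\R\times[0,T])$ be a weak solution of $\partial_tU +
\partial_x(U^2/2) = 0$ in $\R\times(0,T)$, such that $U(\cdot,t)$ is uniformly
bounded in $C^{3/4}(\R)$. Then
\begin{equation}\label{char}
  U\bigl(x + t\,U(x,0)\,,\,t\bigr) \,=\, U(x,0)\,, \qquad \forall\, x \in \R\,,
  \quad \forall\, t \in [0,T]\,.
\end{equation}
\end{lem}

In the following statement, the nonlinear terms are assumed to converge only in
the open strip, so that energy may concentrate on the wall.

\begin{prop}\label{prop:Burgers}
Let $S = \R\times(0,b)$ with $b > 0$, and let $(u_n)$ be quiet on $[0,T]$.
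Assume that:\\[1mm]
1) $u_n$ is bounded in $L^\infty((0,T),L^2(S))$, and $u_n(t) \weakto \bar u(t)$ in
$L^2(S)$ for all $t \in [0,T]$, where $\bar u \in C_w([0,T],L^2(S))$;\\[1mm]
2) $Q(u_n(t)) \to Q(\bar u(t))$ in $\mathcal{D}'(S)$ for almost all $t$;\\[1mm]
3) $\bar\omega := \curl\bar u \in L^\infty(S\times(0,T))$.\\[1mm]
Then $\bar u(t)$ is uniformly bounded in $C^{3/4}(\R\times[0,b/2])$, and the slip
velocity $U(x_1,t) := \bar u_1(x_1,0,t)$ satisfies \eqref{char}.
\end{prop}

\begin{proof}
The field $\bar u(t)$ is divergence-free and has zero normal trace on the wall.
Thus $\bar u = \nabla^\perp\psi$, where $\Delta\psi = \bar\omega$ in $S$ and
$\psi(x_1,0,t) = 0$. By weak continuity, the bounds on $\bar u(t)$ in $L^2(S)$
and on $\bar\omega(t)$ in $L^\infty(S)$ hold for all $t \in [0,T]$. Elliptic
regularity shows that $\bar u(t)$ is bounded in $W^{1,8}((a,a+1)\times(0,b/2))$,
uniformly in $a$ and $t$. This gives the H\"older bound. Together with weak
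continuity in time, it also implies that $U$ is continuous on $\R\times[0,T]$.

Fix $\theta \in C_c^\infty(\R\times(0,T))$, and $\xi \in C_c^\infty((-1,1))$ with
$\xi = 1$ near the origin. For $0 < \lambda < \min(1,b/2)$ we take
\begin{equation}\label{Achoice}
  A(x,t) \,=\, \Bigl(\theta(x_1,t) + \frac{x_2^2}{2}\,\partial_1^2\theta(x_1,t)
  \Bigr)\,\xi\Bigl(\frac{x_2}{\lambda}\Bigr)\,.
\end{equation}
The reason for this choice is that $\partial_1\partial_2A$ and $\partial_1^2A -
\partial_2^2A$ both vanish when $x_2 = 0$. At fixed $t$ and $\lambda$, these
functions are therefore uniform limits in $S$ of elements of $C_c^\infty(S)$.
Since $Q(u_n(t))$ is bounded in $L^1(S)$, we can pass to the limit in the
integral of \eqref{Qdef} over $S$, for almost all $t$. By dominated convergence
in $t$, we deduce from \eqref{quiet} that $F[\bar u,A] = 0$.

We now integrate by parts in $x$, using the identity $\bar u\cdot\nabla\bar u =
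\nabla|\bar u|^2/2 + \bar\omega\,\bar u^\perp$ and the fact that $\bar u_2 = 0$
on the wall. We obtain
\begin{align*}
  \int_S \bar u\cdot\nabla^\perp\partial_tA\dd x \,&=\, \int_\R U\,\partial_t\theta
  \dd x_1 - \int_S \bar\omega\,\partial_tA\dd x\,, \\
  \int_S (\bar u\otimes\bar u):\nabla\nabla^\perp A\dd x \,&=\, \int_\R \frac{U^2}{2}\,
  \partial_1\theta\dd x_1 - \int_S \bar\omega\,\bar u\cdot\nabla A\dd x\,.
\end{align*}
Therefore
\begin{equation}\label{weakB}
  \int_0^T\!\!\int_\R \Bigl(U\partial_t\theta + \frac{U^2}{2}\,\partial_1\theta\Bigr)
  \dd x_1\dd t \,=\, \int_0^T\!\!\int_S \bar\omega\,\bigl(\partial_tA + \bar u\cdot
  \nabla A\bigr)\dd x\dd t\,.
\end{equation}
The integrand on the right is supported in a set of measure $\cO(\lambda)$, on
which $|\partial_tA| + |\partial_1A| \le C$, $|\partial_2A| \le C/\lambda$, and
$|\bar u_2| \le C\lambda^{3/4}$. So the right-hand side of \eqref{weakB} is
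$\cO(\lambda^{3/4})$. The left-hand side is independent of $\lambda$, hence it
vanishes. Thus $U$ is a weak solution of \eqref{Burgers}, and
Lemma~\ref{lem:char} applies.
\end{proof}

\section{Vortices in the half-plane}\label{sec4}

\subsection{Point vortices}\label{ss:point}

The curl of $v_\sigma$ is the Gaussian $G_\sigma(x) = (4\pi\sigma)^{-1}
e^{-|x|^2/(4\sigma)}$. If $Z \in \cZ_K$ and $\sigma \le 1/2$, the $j$-th term in
\eqref{Vdef} is bounded in $\R^2_+$ by $C/(|x-Z_j| + \sqrt\sigma)$, and by
$C/|x-Z_j|^2$ when $|x - Z_j| \ge 1$. Its normal component vanishes on the wall.
Hence $V_{Z,\sigma} \in L^2_\sigma(\R^2_+)$ and
\begin{equation}\label{Venergy}
  \|V_{Z,\sigma}\|^2 \,\le\, C\log(1/\sigma)\,.
\end{equation}
Here and in the rest of this subsection, constants depend only on $K$ and
$\gamma_1,\dots,\gamma_N$. The main step in the proof of
Theorem~\ref{thm:point} is the following lower bound.

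\begin{prop}\label{prop:lower}
If $\delta > 0$ is small enough, the following holds. Let $\nu < \delta$ and
$0 < t < \delta/\nu$. If a solution with finite energy for positive times is
$(K,\delta)$-attached at all times in $[t,t+1]$, then
\begin{equation}\label{lower}
  \int_t^{t+1}\|\nabla u(s)\|^2\dd s \,\ge\, \delta\log(1/\nu)\,.
\end{equation}
\end{prop}

\begin{proof}
Assume that the statement fails for a sequence $\delta_n \to 0$. After
translation in time, we obtain a sequence $(u_n)$ of smooth solutions that is
quiet on $[0,1]$. For each $s \in [0,1]$ we have a configuration $Z^n(s) \in
\cZ_K$ and a number $\sigma_n(s) \le 2\delta_n$ such that
\[
  w_n(s) \,:=\, u_n(s) - V_n(s)\,, \qquad \text{where}\quad V_n(s) \,:=\,
  V_{Z^n(s),\sigma_n(s)}\,,
\]
satisfies $\|w_n(s)\| \le K$. In addition,
\begin{equation}\label{alt}
  \text{either}\quad \|w_n(s)\| \,\le\, \delta_n\,, \qquad\text{or}\quad
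  \int_{\Omega_{\delta_n}(Z^n(s))}|\omega_n(x,s)|\dd x \,\le\, \delta_n\,.
\end{equation}
Nothing is assumed about the dependence of $Z^n(s)$ on $s$.

\medskip\noindent{\bf Step 1:} {\em The remainder converges weakly to zero.}\\
We claim that, for all sequences $s_n \in [0,1]$ and $a_n \in \R$,
\begin{equation}\label{wweak}
  w_n(x_1+a_n,x_2,s_n) \,\weakto\, 0 \quad\text{in } L^2(\R^2_+)\,.
\end{equation}
Let $w$ be a weak limit along a subsequence. We may assume that the same
alternative holds in \eqref{alt} for all $n$, and that each point
$Z^n_j(s_n) - (a_n,0)$ converges or tends to infinity. In the first case of
\eqref{alt}, clearly $w = 0$. In the second case, consider a compact subset of
$\R^2_+$ that contains none of the limit points. On that set, the translate of
$\omega_n(s_n)$ tends to zero in $L^1$, and that of $\curl V_n(s_n)$ tends to
zero uniformly. So $\curl w$ is supported in a finite set. Since $\curl w \in
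H^{-1}$ and points have zero capacity, $\curl w = 0$. As $w \in L^2_\sigma(\R^2_+)$,
it extends by reflection to a harmonic vector field in $L^2(\R^2)$. Hence $w = 0$.

\medskip\noindent{\bf Step 2:} {\em The vortices move continuously.}\\
Let $r = 1/(2K)$ and $z^n_j = Z^n_j(0)$. The open discs $B(z^n_j,r)$ are disjoint
and contained in $\R^2_+$. Take $\chi \in C_c^\infty(B(0,r))$ with $\chi = 1$ on
$B(0,r/2)$. As in \cite{DG}, we locate the vortices by means of truncated moments:
\[
  m^n_j(s) \,=\, \int \omega_n(x,s)\,\chi(x-z^n_j)\dd x\,, \qquad
  q^n_j(s) \,=\, \int \omega_n(x,s)\,\chi(x-z^n_j)\,(x-z^n_j)\dd x\,.
\]
For $\theta \in C_c^\infty(\R^2_+)$ we have $\int\theta\,\curl w_n\dd x =
-\int w_n\cdot\nabla^\perp\theta\dd x$. Up to horizontal translations, the test
functions above form a precompact family in $H^1$. Using \eqref{wweak} and the
bound $\sigma_n(s) \le 2\delta_n$, we deduce that, uniformly for $s \in [0,1]$,
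\begin{equation}\label{moments}
\begin{split}
  m^n_j(s) \,&=\, \sum_{i=1}^N \gamma_i\,\chi\bigl(Z^n_i(s) - z^n_j\bigr) + o(1)\,,\\
  q^n_j(s) \,&=\, \sum_{i=1}^N \gamma_i\,\chi\bigl(Z^n_i(s) - z^n_j\bigr)
  \bigl(Z^n_i(s) - z^n_j\bigr) + o(1)\,.
\end{split}
\end{equation}
In particular $m^n_j(0) \to \gamma_j$ and $q^n_j(0) \to 0$. Fix $\kappa > 0$
smaller than all numbers $r|\gamma_j|/16$, and smaller than all nonzero
differences $|\gamma_i - \gamma_j|$. For large $n$, let $[0,\tau_n] \subset [0,1]$
be the largest interval on which
\begin{equation}\label{boot}
  |m^n_j(s) - \gamma_j| + |q^n_j(s)| \,\le\, \kappa\,, \qquad j = 1,\dots,N\,.
\end{equation}

Let $s \le \tau_n$, with $n$ large. Since $|m^n_j(s)| \ge |\gamma_j|/2$, each of
the $N$ discs contains at least one of the points $Z^n_i(s)$, hence exactly one.
If $Z^n_i(s)$ is the point in the $j$-th disc, then \eqref{moments} gives
$Z^n_i(s) - z^n_j = q^n_j(s)/m^n_j(s) + o(1)$, so that $|Z^n_i(s) - z^n_j| \le r/4$.
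It follows that $m^n_j(s) = \gamma_i + o(1)$, and our choice of $\kappa$ forces
$\gamma_i = \gamma_j$. We can thus relabel the points, without changing $V_n(s)$,
in such a way that
\begin{equation}\label{Zn}
  |Z^n_j(s) - z^n_j| \,\le\, \frac{r}{4}\,, \qquad Z^n_j(s) \,=\, z^n_j +
  \frac{q^n_j(s)}{\gamma_j} + o(1)\,, \qquad 0 \le s \le \tau_n\,.
\end{equation}

On the other hand, equation \eqref{NS} implies that, for $\theta \in C_c^\infty(\R^2_+)$,
\begin{equation}\label{dmom}
  \frac{\rm d}{{\rm d}s}\int\omega_n\theta\dd x \,=\, -\int \Bigl((u_n\otimes u_n):
  \nabla\nabla^\perp\theta + \nu_n\,u_n\cdot\Delta\nabla^\perp\theta\Bigr)\dd x\,.
\end{equation}
The test functions that define $m^n_j$ and $q^n_j$ are affine in $B(z^n_j,r/2)$.
For them, the integrand in \eqref{dmom} is supported in the annulus
$r/2 \le |x - z^n_j| \le r$. By \eqref{Zn}, this annulus is at distance at least
$r/4$ from all the vortices, so $u_n(s) = V_n(s) + w_n(s)$ is bounded there in
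$L^2$. Hence $m^n_j$ and $q^n_j$ are Lipschitz on $[0,\tau_n]$, uniformly in $n$.
If $\tau_n < 1$, equality holds in \eqref{boot} at $s = \tau_n$ for some $j$, so
that $\kappa \le o(1) + C\tau_n$. We conclude that $\tau_n \ge \tau > 0$ for
large $n$.

We translate horizontally so that $z^n_1$ lies on the vertical axis. Along a
subsequence, $z^n_j$ converges for all $j$ in a set $J$ containing $1$, and tends
to infinity for $j \notin J$. By \eqref{Zn} and Ascoli's theorem we may assume
that, for $j \in J$, $Z^n_j$ converges uniformly on $[0,\tau]$ to a Lipschitz
curve $Z_j$.

\medskip\noindent{\bf Step 3:} {\em The limiting slip velocity.}\\
Let $S = \R\times(0,r)$ and $s \in [0,\tau]$. All the vortices are at distance at
least $r$ from $S$. So $V_n(s)$ is bounded in $L^2(S)$, and converges locally
uniformly in $\overline S$ to the irrotational field
\[
  \bar u(x,s) \,=\, \sum_{j\in J}\gamma_j\Bigl(v_0\bigl(x - Z_j(s)\bigr) -
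  v_0\bigl(x - Z_j(s)^*\bigr)\Bigr)\,.
\]
By \eqref{wweak}, $u_n(s) \weakto \bar u(s)$ in $L^2(S)$. Moreover $Q(w_n(s)) \to 0$
in $\mathcal{D}'(S)$. This is obvious along the indices $n$ for which the first
case of \eqref{alt} holds. Along the other indices we have $\curl w_n(s) \to 0$
in $L^1_{\rm loc}(S)$, and we use Lemma~\ref{lem:Delort}. The products of $V_n(s)$
and $w_n(s)$ also tend to zero in $\mathcal{D}'(S)$, hence $Q(u_n(s)) \to
Q(\bar u(s))$. Proposition~\ref{prop:Burgers} now shows that
\[
  U(x,s) \,=\, \frac1\pi\sum_{j\in J}\frac{\gamma_j\,Z_{j,2}(s)}{\bigl(x -
  Z_{j,1}(s)\bigr)^2 + Z_{j,2}(s)^2}\,, \qquad x \in \R\,,
\]
satisfies \eqref{char} on $[0,\tau]$.

For each $s$, the function $U(\cdot,s)$ is rational, vanishes at infinity, and has
exactly $k = 2|J| \ge 2$ complex poles, all of them simple. Its degree is thus
$k$. If $s > 0$, the rational function $x + s\,U(x,0)$ has degree $k+1$. Degrees
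multiply under composition, so \eqref{char} gives $k(k+1) = k$, which is absurd.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:point}]
Let $\delta < e^{-e}$ be as in Proposition~\ref{prop:lower}, and set
$T_1 = 1/(\nu\log(1/\nu))$. Assume that $T_1 \le t < \delta/\nu$ and that $u$ is
$(K,\delta)$-attached at all times in $[t,t+1]$. Then \eqref{lower} holds, and
by \eqref{Venergy}
\[
  \|u(t)\|^2 \,\le\, 2K^2 + C\log\frac{1}{\nu T_1} \,\le\, C\log\log(1/\nu)\,.
\]
By Lemma~\ref{lem:count}, applied to $u(T_1+\cdot)$, all such times $t$ lie in a
set of measure at most $CT_1\log\log(1/\nu)/\delta$. Adding the interval
$(0,T_1)$ to that set, we obtain \eqref{Tstar}.
\end{proof}

\subsection{Vortices and dipoles with bounded vorticity}\label{ss:eject}

\begin{proof}[\bf Proof of Theorem~\ref{thm:eject}]
By Lemma~\ref{lem:count}, it is sufficient to find $\delta \in (0,1)$ such that,
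if $\nu < \delta$ and if both \eqref{Ej} and \eqref{Reb} fail at time $t$, then
\[
  \int_t^{t+1/\delta}\|\nabla u(s)\|^2\dd s \,\ge\, \delta\log(1/\nu)\,.
\]
Assume that this is false for a sequence $\delta_n \to 0$. After translation in
$t$ and $x_1$, we obtain a sequence $(u_n)$ that is quiet on every interval
$[0,T]$, and numbers $a_n \in \R$, such that $\|u_n(t)\| \le M$ for all $t \ge 0$ and
\begin{equation}\label{contra}
  \Bigl|\int u_n(x,0)\cdot\nabla^\perp\varphi(x)\dd x\Bigr| \,\ge\, 1\,, \qquad
  \int_0^{1/\delta_n}\!\!\int_{\{x_2 > \delta_n\}}\dist\bigl(\omega_n,I_n(x)\bigr)
  \dd x\dd t \,\le\, \delta_n\,,
\end{equation}
where $I_n(x) = I(x_1+a_n,x_2)$. We may assume that $a_n \to a \in [-\infty,+\infty]$.
Let $\varepsilon(x) = 1$ in the vortex case and $\varepsilon(x) = \sign(x_1+a)$ in
the dipole case.

By \eqref{dmom} and the energy bound, the functions $t \mapsto \int u_n(t)\cdot
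\nabla^\perp\theta\dd x$ are uniformly Lipschitz for each $\theta \in
C_c^\infty(\R^2_+)$. The fields $\nabla^\perp\theta$ are dense in $L^2_\sigma(\R^2_+)$.
So, along a subsequence, $u_n(t) \weakto \bar u(t)$ for all $t \ge 0$, where
$\bar u \in C_w([0,\infty),L^2_\sigma)$.

Write $\omega_n = f_n + g_n$, where $f_n(x,t)$ is the point of $I_n(x)$ closest to
$\omega_n(x,t)$. By \eqref{contra}, after a further extraction, $g_n(t) \to 0$ in
$L^1_{\rm loc}(\R^2_+)$ for almost all $t$. For those times $Q(u_n(t)) \to
Q(\bar u(t))$ by Lemma~\ref{lem:Delort}, and $\bar\omega = \curl\bar u$ satisfies
\begin{equation}\label{sign}
  0 \,\le\, \varepsilon(x)\,\bar\omega(x,t) \,\le\, m \qquad \text{for almost all }
  x \in \R^2_+\,.
\end{equation}
By weak continuity, \eqref{sign} holds for all $t \ge 0$.

Proposition~\ref{prop:Burgers} shows that the slip velocity $U$ of $\bar u$
satisfies \eqref{char} for all $t \ge 0$. If we had $U(x,0) > U(y,0)$ for some
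$x < y$, the lines $x + tU(x,0)$ and $y + tU(y,0)$ would meet at a positive time,
in contradiction with \eqref{char}. So $U(\cdot,0)$ is nondecreasing. It also
tends to zero at $\pm\infty$, because $\bar u(0)$ is square integrable and
uniformly continuous near the wall. Hence $U(\cdot,0) = 0$.

As $\bar u(0)$ vanishes on the wall, we have
\begin{equation}\label{Green}
  \int_{\R^2_+}\bar\omega(x,0)\,\Theta(x)\dd x \,=\, -\int_{\R^2_+}\bar u(x,0)\cdot
  \nabla^\perp\Theta(x)\dd x\,, \qquad \forall\,\Theta \in C_c^\infty(\overline{\R^2_+})\,.
\end{equation}
Consider the function
\[
  H(x) \,=\, \frac{\varepsilon\,(x_2+1)}{x_1^2 + (x_2+1)^2} \quad\text{if
  $\varepsilon$ is constant}\,, \qquad H(x) \,=\, \frac{x_1+a}{(x_1+a)^2 + (x_2+1)^2}
  \quad\text{otherwise}\,.
\]
It is harmonic in $\R^2_+$, and $\varepsilon H > 0$ almost everywhere. In
\eqref{Green} we take $\Theta(x) = H(x)\chi(x/R)$, where $\chi \in C_c^\infty(\R^2)$
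is nonnegative and equals $1$ near the origin. As $R \to \infty$, $\nabla^\perp\Theta$
converges in $L^2(\R^2_+)$ to $\nabla^\perp H$. That field is a gradient, so it is
orthogonal to $\bar u(0)$. By \eqref{sign} and Fatou's lemma we obtain
$\bar\omega(\cdot,0)H = 0$, hence $\bar\omega(\cdot,0) = 0$. This contradicts the
first inequality in \eqref{contra}, which gives $|\int\bar\omega(x,0)\varphi(x)\dd x| \ge 1$.
\end{proof}

\section{Separation in bounded domains}\label{sec5}

We use the following part of Kato's theorem \cite{Ka}. Let $\bar u$ be a smooth
solution of the Euler equations on $\overline\Omega\times[0,T]$, tangent to the
boundary, where $\Omega$ is smooth and bounded. Let $u_n$ be finite energy
solutions with viscosities $\nu_n \to 0$. If $u_n(0) \to \bar u(0)$ in $L^2(\Omega)$
and $\nu_n\int_0^T\|\nabla u_n\|^2\dd t \to 0$, then $u_n(t) \to \bar u(t)$ in
$L^2(\Omega)$, uniformly on $[0,T]$.

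\begin{proof}[\bf Proof of Theorem~\ref{thm:bdd}]
We first check that ii) implies i). If $d = 2$, the Euler solution with initial
data $v$ is smooth and global. On a component of $\partial\Omega$, parametrized
by arclength $s$, its tangential velocity satisfies $\partial_tU + U\partial_sU =
-\partial_s\bar p$. If i) failed for all $T$, then $U$ would be a global, smooth,
periodic solution of the Burgers equation. As in Section~\ref{ss:eject},
$U(\cdot,0)$ would be nondecreasing, hence constant. This contradicts ii).

Assume now i). We claim that there exists $\delta \in (0,1)$ such that, if
$\nu < \delta$, every finite energy solution satisfies
\begin{equation}\label{claim}
  \|u(0) - v\| \le \delta \quad\Longrightarrow\quad \int_0^T\|\nabla u(t)\|^2\dd t
  \,\ge\, \delta\log(1/\nu)\,.
\end{equation}
Otherwise there is a quiet sequence $(u_n)$ on $[0,T]$ with $u_n(0) \to v$. Since
$\nu_n\log(1/\nu_n) \to 0$, Kato's theorem shows that $u_n \to \bar u$ in
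$L^\infty((0,T),L^2(\Omega))$. By \eqref{quiet} and the Euler equations, we have
for all $A \in C_c^\infty(\R^d\times(0,T))$
\[
  0 \,=\, F[\bar u,A] \,=\, \int_0^T\!\!\int_\Omega \nabla\bar p\cdot\curl A\dd x\dd t\,.
\]
If $n$ is the outer normal, the integral over $\Omega$ equals
$-\int_{\partial\Omega}A\,\nabla^\perp\bar p\cdot n$ when $d = 2$, and
$\int_{\partial\Omega}A\cdot(\nabla\bar p\times n)$ when $d = 3$. As $A$ is
arbitrary, the tangential gradient of $\bar p$ vanishes on
$\partial\Omega\times[0,T]$. This contradicts i) and proves \eqref{claim}.

For almost all $t$, the function $u(t+\cdot)$ is a finite energy solution, to
which \eqref{claim} applies. Estimate \eqref{resid} thus follows from
Lemma~\ref{lem:count}, with $E = (\|v\|+\delta)^2$ and $\Lambda = \delta\log(1/\nu)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:spin}]
We have $u(0) = v := \nabla^\perp\psi$, where $\Delta\psi = 1$ in $\Omega$ and
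$\psi = 0$ on $\partial\Omega$. Serrin's theorem \cite{Se} asserts that
$|\nabla\psi|$ is constant on $\partial\Omega$ only if $\Omega$ is a disc. So, if
a) holds, Theorem~\ref{thm:bdd} gives $\delta > 0$ such that $\|u(t) - v\| > \delta$
outside a set of times of measure at most $C/(\nu\log(1/\nu))$. Since
$\|u(t)\| \le \|v\|$, we have for such times
\[
  \delta^2 \,<\, \|u(t) - v\|^2 \,\le\, 2\int_\Omega \bigl(v - u(t)\bigr)\cdot v\dd x\,.
\]
As $\psi \le 0$, we can choose a nonnegative $\theta \in C_c^\infty(\Omega)$ such
that $\|v + \nabla^\perp\theta\| \le \delta^2/(8\|v\|)$. Using the bound
$\|v - u(t)\| \le 2\|v\|$, we find
\[
  \int_\Omega\bigl(1 - \omega(t)\bigr)\theta\dd x \,=\, -\int_\Omega \bigl(v - u(t)\bigr)
  \cdot\nabla^\perp\theta\dd x \,\ge\, \frac{\delta^2}{2} - \frac{\delta^2}{4}\,.
\]
Multiplying $\theta$ by $4/\delta^2$, we obtain \eqref{spin}.

If $\Omega$ is a disc, the flow is circular and the nonlinear term in \eqref{NS}
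is a gradient. Then $u(t) = e^{-\nu t\mathcal{A}}v$, where $\mathcal{A}$ is the
Stokes operator, so that $\|u(t) - v\| \to 0$ as $\nu t \to 0$. For any given
$\theta$, inequality \eqref{spin} thus fails on an interval $[0,c/\nu]$, and b)
does not hold.
\end{proof}

\appendix

\section{Weak continuity of the traceless stress}\label{appA}

\begin{proof}[\bf Proof of Lemma~\ref{lem:Delort}]
We have $\curl w \in L^\infty(O)$, hence $w \in H^1_{\rm loc}(O)$. Replacing $w_n$
by $w_n - w$, we may assume that $w = 0$. It is sufficient to consider a test
function $\phi$ supported in a disc $D$ with $\overline D \subset O$. In $D$ we
write $w_n = \nabla^\perp\psi_n$, where $\psi_n$ has zero mean, so that
$\psi_n \weakto 0$ in $H^1(D)$. Take $\chi \in C_c^\infty(D)$ equal to $1$ near
the support of $\phi$, and set $h_n = \Delta(\chi\psi_n) \in L^2(D)$. Then
$h_n = \chi g_n + e_n$, where $\chi g_n \to 0$ in $L^1(D)$ and $e_n$ is bounded in
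$L^2(D)$. Since $h_n \to 0$ in $\mathcal{D}'(D)$, we have $e_n \weakto 0$ in $L^2(D)$.

On the support of $\phi$ we have $w_n = v_0 * h_n$. If $Q(\cdot,\cdot)$ denotes the
symmetric bilinear form associated with $Q$, it follows that
\begin{equation}\label{kern}
  \int\phi\,Q(w_n)\dd x \,=\, \int_{D\times D}k(y,y')\,h_n(y)\,h_n(y')\dd y\dd y'\,,
\end{equation}
where $k(y,y') = \int\phi(x)\,Q\bigl(v_0(x-y),v_0(x-y')\bigr)\dd x$.

The kernel $k$ is bounded. Indeed, let $\ell = |y-y'|$. By scaling, the region
$|x-y| \le 2\ell$ contributes at most a constant. In the region $|x-y| > 2\ell$ we
have $|v_0(x-y') - v_0(x-y)| \le C\ell/|x-y|^2$, so we can replace $y'$ by $y$ up
to a bounded error. What remains is the integral of $\phi(x)Q(v_0(x-y))$ over the
annulus $2\ell < |x-y| < \mathrm{diam}\,D$. The function $Q(v_0)$ is homogeneous of
degree $-2$ and has zero mean on circles. We can thus replace $\phi(x)$ by
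$\phi(x) - \phi(y)$, and the resulting integral is bounded.

Consequently, the terms in \eqref{kern} that contain $\chi g_n$ tend to zero. So
does the remaining term, because $k \in L^2(D\times D)$ and $e_n\otimes e_n \weakto 0$
in $L^2(D\times D)$.
\end{proof}

\section{Continuous solutions of the Burgers equation}\label{appB}

\begin{proof}[\bf Proof of Lemma~\ref{lem:char}]
Let $U_\epsilon = \varrho_\epsilon * U$ be a mollification of $U$ in the variable
$x$. Then $U_\epsilon$ is of class $C^1$, and $\partial_tU_\epsilon =
-\frac12\,\varrho_\epsilon' * U^2$. Since $\int\varrho_\epsilon'\dd x = 0$, we find
\[
  \bigl(\partial_tU_\epsilon + U_\epsilon\partial_xU_\epsilon\bigr)(x,t) \,=\,
  -\frac12\int_\R\varrho_\epsilon'(x-y)\bigl(U(y,t) - U_\epsilon(x,t)\bigr)^2\dd y
  \,=\, \cO(\epsilon^{1/2})\,,
\]
uniformly in $x$ and $t$. Let $X_\epsilon$ be the solution of $X_\epsilon'(t) =
U_\epsilon(X_\epsilon(t),t)$ with $X_\epsilon(0) = x$. Then
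$U_\epsilon(X_\epsilon(t),t) = U(x,0) + \cO(\epsilon^{1/2})$ on $[0,T]$, hence
$X_\epsilon(t) \to x + t\,U(x,0)$. Letting $\epsilon \to 0$, we obtain \eqref{char}.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Abe} K. Abe, The vorticity equations in a half plane with measures as
initial data, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 38} (2021),
1055--1094.

\bibitem{Am} C. J. Amick, Existence of solutions to the nonhomogeneous steady
Navier--Stokes equations, {\em Indiana Univ. Math. J.} {\bf 33} (1984), 817--830.

\bibitem{CB} C. S. Campolina and J. Bec, Boundary-layer detachment and
infinite-Reynolds limit of two-dimensional wall-bounded flows, arXiv:2611.15239.

\bibitem{Da} C. M. Dafermos, Continuous solutions for balance laws, {\em Ric. Mat.}
{\bf 55} (2006), 79--91.

\bibitem{DG} A.-L. Dalibard and Th. Gallay, Viscous evolution of a point vortex in
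a half-plane, arXiv:2603.21796.

\bibitem{DM} A.-L. Dalibard and N. Masmoudi, Separation for the stationary Prandtl
equation, {\em Publ. Math. IH\'ES} {\bf 130} (2019), 187--297.

\bibitem{De} J.-M. Delort, Existence de nappes de tourbillon en dimension deux,
{\em J. Amer. Math. Soc.} {\bf 4} (1991), 553--586.

\bibitem{DSW} T. L. Doligalski, C. R. Smith and J. D. A. Walker, Vortex
interactions with walls, {\em Annu. Rev. Fluid Mech.} {\bf 26} (1994), 573--616.

\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's
equation, {\em Comm. Pure Appl. Math.} {\bf 50} (1997), 1287--1293.

\bibitem{GN} E. Grenier and T. T. Nguyen, $L^\infty$ instability of Prandtl layers,
{\em Ann. PDE} {\bf 5} (2019), Paper No.~18.

\bibitem{HHY} S. He, Y. Huang and J. Yang, Fast separation of Euler and
Navier--Stokes flows in two dimensions, arXiv:2610.20540.

\bibitem{Ho} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik,
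{\em Math. Ann.} {\bf 117} (1941), 764--775.

\bibitem{KP} L. V. Kapitanskii and K. Pileckas, On spaces of solenoidal vector
fields and boundary value problems for the Navier--Stokes equations in domains
with noncompact boundaries, {\em Trudy Mat. Inst. Steklov.} {\bf 159} (1983), 5--36.

\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary
Navier--Stokes flows with boundary, in {\em Seminar on Nonlinear Partial
Differential Equations}, MSRI Publ. {\bf 2}, Springer, 1984, 85--98.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, The van Dommelen and Shen
singularity in the Prandtl equations, {\em Adv. Math.} {\bf 307} (2017), 288--311.

\bibitem{Li} M. J. Lighthill, Introduction. Boundary layer theory, in {\em Laminar
Boundary Layers} (L.~Rosenhead, ed.), Oxford University Press, 1963, 46--113.

\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity equations
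for viscous incompressible flows in the half-plane, {\em Comm. Pure Appl. Math.}
{\bf 67} (2014), 1045--1128.

\bibitem{Or} P. Orlandi, Vortex dipole rebound from a wall, {\em Phys. Fluids A}
{\bf 2} (1990), 1429--1436.

\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic
solutions of the Navier--Stokes equation on a half-space II, {\em Comm. Math.
Phys.} {\bf 192} (1998), 463--491.

\bibitem{Se} J. Serrin, A symmetry problem in potential theory, {\em Arch. Ration.
Mech. Anal.} {\bf 43} (1971), 304--318.

\bibitem{St} B. S. Stratford, The prediction of separation of the turbulent
boundary layer, {\em J. Fluid Mech.} {\bf 5} (1959), 1--16.

\bibitem{TWW} Z. Tan, Y. Wang and Y. Wu, Global well-posedness for the no-slip
Navier--Stokes equations in a half-plane with measure-valued initial vorticity,
arXiv:2612.40261.

\bibitem{VY} A. F. Vasseur and J. Yang, Boundary vorticity estimates for
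Navier--Stokes and application to the inviscid limit, {\em SIAM J. Math. Anal.}
{\bf 55} (2023), 3081--3107.

\bibitem{WYZ} C. Wang, J. Yue and Z. Zhang, The Navier--Stokes equations in
$\R^2_+$ with point vortex initial data: zero-viscosity limit, arXiv:2604.05787.

\end{thebibliography}

\end{document}
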